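\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}\,}

\begin{document}

\title{One-dimensional packings and coverings beyond three points:\\
the conjectures of Natalchenko--Sagdeev and Liu--Zhu}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Schmidt--Tuller formulas for three-point sets of integers to two families of sets of arbitrary size. For sets with $k$ gaps of length $a$ followed by $m$ gaps of length $b$, we find the packing density, proving a conjecture of Natalchenko and Sagdeev. We find their covering density up to $O_{k,m}((a+b)^{-2})$, and exactly in a range that includes all three-point sets. For two-dimensional arithmetic progressions we find both densities exactly. The four-point case proves a conjecture of Liu and Zhu from 2004.
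\end{abstract}

\section{Introduction}

Fix a finite set $S\subset\Z$. A set $A\subset\Z$ is \emph{$S$-packing} if the sets $S+t$, $t\in A$, are pairwise disjoint, and \emph{$S$-covering} if their union is $\Z$. The upper and lower densities $\overline d(A)$ and $\underline d(A)$ are the upper and lower limits of $|A\cap[-M,M]|/(2M+1)$. We write $d_p(S)$ for the supremum of $\overline d(A)$ over $S$-packing sets, and $d_c(S)$ for the infimum of $\underline d(A)$ over $S$-covering sets. Thus $d_p(S)\le 1/|S|\le d_c(S)$. A set is \emph{$S$-blocking} if it meets all translates of $S$. Blocking sets are exactly the reflections of covering sets, so either can be used to compute $d_c(S)$. Dilating $S$ changes neither density, so we assume throughout that \emph{$a$ and $b$ are coprime positive integers}.

Schmidt and Tuller~\cite{ST} conjectured that $S=\{0,a,a+b\}$ satisfies
\begin{equation}\label{eq:three}
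d_p(S)=\max_{N\in\{2a+b,\,a+2b\}}\frac{\lfloor N/3\rfloor}{N},\qquad
d_c(S)=\min_{N\in\{2a+b,\,a+2b\}}\frac{\lceil N/3\rceil}{N}.
\end{equation}
Frankl, Kupavskii and Sagdeev~\cite{FKS} proved both formulas. The first one had also been conjectured by Rabinowitz and Proulx~\cite{RP} and proved by Liu and Zhu~\cite{LZ}, in the language of distance graphs.

Natalchenko and Sagdeev~\cite{NS} then considered, for $k,m\in\N$, the sets
\begin{equation}\label{eq:S}
S=\{0,a,\dots,ka,\ ka+b,\dots,ka+mb\}.
\end{equation}
For these sets we use the notation
\[
n=k+m+1,\qquad N_1=(k+1)a+mb,\qquad N_2=ka+(m+1)b,\qquad a-b=nd+r,
\]
where $d\in\Z$ and $0\le r<n$. They constructed packings for all $k$ and $m$, proved them optimal when $k=1$ or $m=1$, and conjectured that they are always optimal. Our first theorem shows that they are.

\begin{Theorem}[Natalchenko--Sagdeev conjecture]\label{thm:pack}
For all $k,m\in\N$, the set~\eqref{eq:S} satisfies
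\[
d_p(S)=\max\left(\frac{a-m(d+1)}{N_1},\ \frac{b+kd}{N_2}\right).
\]
\end{Theorem}

Less is known about coverings by these sets. Apart from~\eqref{eq:three} and the tiling case $r=0$, the only exact formula we are aware of is due to Huang~\cite{Hu}, and it concerns $m=a=1$. Put
\[
\gamma=\min\left(\frac{a-md}{N_1},\ \frac{b+k(d+1)}{N_2}\right)
=\frac1n+\frac1n\min\left(\frac{mr}{N_1},\ \frac{k(n-r)}{N_2}\right).
\]

\begin{Theorem}\label{thm:cov}
Let $S$ be the set~\eqref{eq:S}.
\begin{itemize}
\item[(i)] We have $\gamma-C(a+b)^{-2}\le d_c(S)\le\gamma$, where $C$ depends only on $k$ and $m$.
\item[(ii)] If $m=1$ and $r\le\min\big(a,\frac{k+1}{2}\big)$, then $d_c(S)=\gamma$.
\end{itemize}
\end{Theorem}

For fixed $k,m$ and $r\ne0$, the difference $\gamma-1/n$ has order $(a+b)^{-1}$, so part~(i) determines $d_c(S)-1/n$ asymptotically. Reflecting $S$ interchanges $(a,k)$ with $(b,m)$ and replaces a nonzero $r$ by $n-r$. When $k=m=1$ we may therefore assume $r\le1$. Hence Theorems~\ref{thm:pack} and~\ref{thm:cov}(ii) contain both formulas~\eqref{eq:three}, which our proofs do not use.

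For our second family we obtain both densities in all cases.

\begin{Theorem}\label{thm:gap}
Let $p,q\in\N$ and $S=\{ax+by: 0\le x<p,\ 0\le y<q\}$. If $p\mid b$, or $q\mid a$, or both $p>b$ and $q>a$, then $S$ tiles $\Z$. In all other cases, put $u=\lfloor b/p\rfloor$, $v=\lfloor a/q\rfloor$ and $N(i,j)=ipa+jqb-ab$. Then
\[
d_p(S)=\max\left(\frac{u(v+1)}{N(u,v+1)},\ \frac{(u+1)v}{N(u+1,v)}\right),\qquad
d_c(S)=\min\left(\frac{(u+1)(v+1)}{N(u+1,v+1)},\ \frac{uv}{N(u,v)}\right),
\]
where the last fraction is omitted if $uv=0$.
\end{Theorem}

Taking $p=q=2$ gives both densities for every symmetric four-point set. If one of $a,b$ is even, the set tiles $\Z$. Otherwise we get the following.

\begin{Corollary}[Liu--Zhu conjecture and its covering analogue]\label{cor:LZ}
If $a<b$ are odd, then $S=\{0,a,b,a+b\}$ satisfies
\[
d_p(S)=\frac14\left(1-\frac1{ab+b-a}\right),\qquad d_c(S)=\frac14\left(1+\frac1{ab+a+b}\right).
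\]
\end{Corollary}

\subsection{Related results}

For a finite $D\subset\N$, Motzkin's problem asks for the largest density $\mu(D)$ of a set of integers with no difference in $D$, see~\cite{CG,Ha}. If $D$ is the set of positive differences of $S$, then $\mu(D)=d_p(S)$. The set in Corollary~\ref{cor:LZ} corresponds to $D=\{a,b,b-a,a+b\}$. This is the case that Liu and Zhu~\cite{LZ} left open in their study of almost difference closed sets. They proved that the value above is a lower bound and conjectured that it is exact. We know of no earlier proof of this conjecture.

For arbitrary four-point sets, the sharp universal bounds are $d_c(S)\le1/3$, due to Axenovich et al.~\cite{Ax}, and $d_p(S)\ge1/7$, due to Li, Offner and Ye~\cite{LOY}. Ba\v si\'c~\cite{Ba} recently showed that, for $b=a+2$, the sets of Corollary~\ref{cor:LZ} cover intervals of length about $ab$ without overlaps, and applied this to Heesch's problem.

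We have not determined $d_c(S)$ exactly for all sets~\eqref{eq:S}. The error term in Theorem~\ref{thm:cov}(i) cannot simply be dropped: the set $\{0,1,2,3,5\}$ has $\gamma=2/7$ but $d_c\le1/4$. We conjecture that $d_c(S)=\min\big(\gamma,\frac1{k+1},\frac1{m+1}\big)$, which agrees with Huang's formula. Covering analogues of Theorem~\ref{thm:pack} are also discussed in~\cite[Section~4]{NS}.

Several of our tools come from earlier work. Lemma~\ref{lem:avg} is a version of the averaging lemma of Haralambis~\cite{Ha}, and the idea of applying it to the two lengths $N_1,N_2$ is from~\cite{LZ,NS}. Proposition~\ref{prop:constr} uses the rotation method of Cantor and Gordon~\cite{CG}, and its packing half is~\cite[Theorem~2]{NS}. In Section~\ref{sec:exact} we charge long gaps of a covering to pairs of adjacent points, as Huang~\cite{Hu} does for $a=1$. The new step in the proof of Theorem~\ref{thm:pack} is Proposition~\ref{prop:R}.

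\section{Proof of Theorem~\ref{thm:pack}}\label{sec:pack}

Intervals consist of integers unless they are called arcs. We say that $\Phi\colon\Z\to\R$ is a \emph{counting function} for $A\subset\Z$ if $\Phi(t)-\Phi(s)-|A\cap[s,t)|$ is bounded over all $s\le t$.

\begin{Lemma}\label{lem:avg}
Let $\Phi$ be a counting function for $A$, let $K\in\N$ and $\delta\in\R$. If for every $t$ there is $N\in[1,K]$ with $\Phi(t+N)-\Phi(t)\le\delta N$, then $\overline d(A)\le\delta$. If for every $t$ there is $N\in[1,K]$ with $\Phi(t+N)-\Phi(t)\ge\delta N$, then $\underline d(A)\ge\delta$.
\end{Lemma}
\begin{proof}
Start at $-M$ and jump from $t$ to $t+N$ until $M$ is passed. Adding the inequalities compares $|A\cap[-M,M]|$ with $2\delta M$, up to an error bounded independently of $M$.
\end{proof}

In this section and the next, $S$ is the set~\eqref{eq:S}. One construction gives both the packings and the coverings.

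\begin{Proposition}\label{prop:constr}
We have $d_p(S)\ge\max\big(\frac{a-m(d+1)}{N_1},\frac{b+kd}{N_2}\big)$ and $d_c(S)\le\gamma$.
\end{Proposition}
\begin{proof}
For $R\in\Z$, consider the two choices
\[
\delta=\alpha=\frac{a-mR}{N_1},\quad \beta=\frac{b+(k+1)R}{N_1}
\qquad\text{and}\qquad
\alpha=\frac{a-(m+1)R}{N_2},\quad \delta=\beta=\frac{b+kR}{N_2}.
\]
In both, $k\alpha+m\beta+\delta=1$, $a\beta-b\alpha=R$, and $\alpha-\beta$ has the sign of $a-b-nR$. Take integers $x,y$ with $ax+by=1$, and put $\lambda=x\alpha+y\beta$. Then $\lambda a\equiv\alpha$ and $\lambda b\equiv\beta$ modulo $1$. So, modulo $1$, the set $\lambda S$ consists of the terms of the sequence
\[
0,\ \alpha,\ \dots,\ k\alpha,\ k\alpha+\beta,\ \dots,\ k\alpha+m\beta,\ 1,
\]
each of whose increments is $\alpha$ or $\beta$.

Suppose that $0<\delta<1$. For an arc $I=[\theta,\theta+\delta)$ of $\R/\Z$, the set $A_I=\{t:\lambda t\in I\}$ is periodic, and its density averaged over $\theta$ is $\delta$. If $\delta=\min(\alpha,\beta)$, then distinct elements of $S$ are sent to points at distance at least $\delta$ in $\R/\Z$. So $A_I$ is $S$-packing, and $d_p(S)\ge\delta$. If $\delta=\max(\alpha,\beta)$, then the sequence cannot jump over any translate of $I$ on its way from $0$ to $1$. So $A_I$ is $S$-blocking, and $d_c(S)\le\delta$. Since $\min(\alpha,\beta)\le1/n\le\max(\alpha,\beta)$, these two conclusions are trivial when $\delta\notin(0,1)$.

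Finally, $\delta=\min(\alpha,\beta)$ for the first choice with $R=d+1$ and for the second with $R=d$. Likewise, $\delta=\max(\alpha,\beta)$ for the first choice with $R=d$ and for the second with $R=d+1$.
\end{proof}

For the upper bound, we show that an integer parameter $R$ of the same kind can be read off from an arbitrary packing.

\begin{Proposition}\label{prop:R}
Let $A$ be $S$-packing, let $t\in\Z$, and put $f_i=|A\cap[t,t+N_i)|$ for $i=1,2$. Then there is an integer $R$ such that
\[
f_1\le a-mR\qquad\text{and}\qquad f_2\le b+kR.
\]
\end{Proposition}
\begin{proof}
The sets $S$ and $-S$ have the same packings, and the statement is unchanged if we swap $(a,k)$ with $(b,m)$ and $R$ with $-R$. So we may assume that $a\ge b$, whence $N_1\ge N_2$. We also assume that $t=0$, and that $f_1>0$, since otherwise $R=0$ works. Lift the packing to the plane by setting
\[
P=\{(x,y)\in\Z^2: ax+by\in A\cap[0,N_1)\}.
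\]
As $a$ and $b$ are coprime, $P$ consists of exactly $f_1$ orbits of the translation by $(b,-a)$.

Let $(x,y)$ be the difference of two distinct points of $P$. Then $|ax+by|<N_1$. Also, neither $(x,y)$ nor $(-x,-y)$ lies in $[0,k]\times[0,m]$, because $ia+jb\in S-S$ for $0\le i\le k$ and $0\le j\le m$. Put $\ell(x,y)=mx-ky$. We claim that if $\ell(x,y)\ge0$, then the difference has one of three types:
\begin{align*}
\text{type }0:&\quad x\ge1,\quad y\le-1;\\
\text{type }+:&\quad x\ge k+1,\quad 0\le y\le m-1;\\
\text{type }-:&\quad -k\le x\le0,\quad y\le-m-1.
\end{align*}
Indeed, $x<0<y$ would give $\ell<0$. If $x,y\ge0$, then $x\le k$ would give $y\le m$, which is excluded. So $x\ge k+1$, and then $ax+by<N_1$ gives $y\le m-1$. If $x,y\le0$, then $|y|\le m$ would give $|x|\le k$, which is excluded. So $y\le-m-1$, and then $|ax+by|<N_1$ gives $x\ge-k$. This proves the claim.

All three types have $\ell>0$, so $\ell$ is injective on $P$. List $P$ as $(z_i)_{i\in\Z}$ in increasing order of $\ell$. The translation by $(b,-a)$ preserves this order, increases $\ell$ and has $f_1$ orbits. Hence $z_{i+f_1}=z_i+(b,-a)$. Among the steps $z_{i+1}-z_i$ with $0\le i<f_1$, let $c_0,c_+,c_-$ be the numbers of steps of each type. Put $R=c_--c_+$. Adding the second coordinates of the steps, we get
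\[
a\ge c_0-(m-1)c_++(m+1)c_-=f_1+mR.
\]

A step with first coordinate $-k$ has type $-$, so it decreases $ax+by$ by at least $ka+(m+1)b=N_2$. It therefore starts at a lift of an element of $A\cap[N_2,N_1)$. The points $z_0,\dots,z_{f_1-1}$ are lifts of distinct integers, so there are at most $f_1-f_2$ such steps. Adding the first coordinates, we get
\[
b\ge c_0+(k+1)c_+-(k-1)c_--(f_1-f_2)=f_2-kR.\qedhere
\]
\end{proof}

To finish the proof of Theorem~\ref{thm:pack}, apply Proposition~\ref{prop:R} at each $t$. If $R\le d$, then $f_2\le b+kd$. If $R\ge d+1$, then $f_1\le a-m(d+1)$. Lemma~\ref{lem:avg} now gives the upper bound matching Proposition~\ref{prop:constr}.

\section{Proof of Theorem~\ref{thm:cov}}

By Proposition~\ref{prop:constr}, only the lower bounds remain.

\subsection{Arbitrary $k$ and $m$}

In this subsection, implied constants depend only on $k$ and $m$. Reflecting $S$ if necessary, we assume that $r\le k$. Schmidt and Tuller~\cite{ST} proved that for every finite $S\subset\Z$ there is a periodic $S$-covering set of density $d_c(S)$. Let $B$ be its reflection, and let $f$ be the indicator function of $B$. Write $\E$ for the mean value of a periodic function. The function $e(t)=\sum_{s\in S}f(t+s)-1$ takes nonnegative integer values, and its mean is $\varepsilon=n\,d_c(S)-1$.

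Call $t$ \emph{regular} if there is a residue $c$ such that, for all $0\le x,y\le2n$, we have $t+ax+by\in B$ exactly when $x+y\equiv c\pmod n$.

\begin{Lemma}\label{lem:rigid}
The integers that are not regular have density $O(\varepsilon)$.
\end{Lemma}
\begin{proof}
Let $L=\{(0,0),\dots,(k,0),(k,1),\dots,(k,m)\}$, and suppose that $P\subset\Z^2$ meets each translate of $L$ exactly once. Then no two distinct points of $P$ differ by a vector of $[0,k]\times[0,m]\subset L-L$. Given $z\in P$, place the corner of $L$ at $z+(1,-1)$. Every other point of this translate differs from $z$, up to sign, by a nonzero such vector. So $z+(1,-1)\in P$.

Conversely, suppose that $z+(1,-1)\in P$. Take a translate $L'$ of $L$ containing $z$, and let $z'$ be its point in $P$. Both $z+(1,-1)$ and $z'+(1,-1)$ lie in $P\cap(L'+(1,-1))$, so $z=z'\in P$. Thus $P$ is a union of lines $x+y=c$, and it contains exactly one of any $n$ consecutive such lines. That is, $P=\{x+y\equiv c \pmod n\}$ for some $c$.

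By compactness, there is $M=M(k,m)$ with the following property: every subset of $\Z^2$ that meets $L+(x,y)$ exactly once for all $|x|,|y|\le M$ agrees on $[0,2n]^2$ with a set of this form. So $t$ is regular whenever $e(t+ax+by)=0$ for all $|x|,|y|\le M$. This condition fails on a set of density at most $(2M+1)^2\varepsilon$.
\end{proof}

Let $\theta(t)$ be the least $i\in[0,n)$ with $t+ia\in B$, and let $\theta(t)=0$ if there is none. If $t$ is regular with residue $c$, and $0\le x,y\le n$, then $\theta(t+ax+by)$ is the remainder of $c-x-y$ modulo $n$. Consequently, for regular $t$,
\begin{equation}\label{eq:theta}
\sum_{s\in S+t}\theta(s)=\binom n2,\qquad
\theta(s+a)-\theta(s)=\theta(s+b)-\theta(s)=nf(s)-1\quad\text{for } s\in S+t.
\end{equation}
Define
\begin{align*}
g(t)&=n\sum_{y=0}^{a-1}f(t+by)-a-\theta(t+ab)+\theta(t),\\
h(t)&=n\sum_{x=0}^{b-1}f(t+ax)-b-\theta(t+ab)+\theta(t).
\end{align*}
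Then $\E g=a\varepsilon$, $\E h=b\varepsilon$, and $h(t)-g(t)\equiv r\pmod n$ for all $t$. Call $t$ \emph{good} if both $t$ and $t+ab$ are regular. By Lemma~\ref{lem:rigid}, the remaining integers have density $O(\varepsilon)$.

\begin{Proposition}\label{prop:gh}
If $t$ is good, then each of $g$ and $h$ is constant modulo $n$ on $S+t$, and
\[
\sum_{i=0}^k g(t+ia)\ge-m\,g(t+ka),\qquad \sum_{j=0}^m h(t+ka+jb)\ge-k\,h(t+ka).
\]
For arbitrary $t$, both inequalities hold up to an additive error $O(1)$.
\end{Proposition}
\begin{proof}
For good $t$, the difference $\theta(s+ab)-\theta(s)$ is constant modulo $n$ on $S+t$. This gives the first assertion. Next, the definition of $g$ yields
\begin{align*}
\sum_{s\in S+t}g(s)&=n\sum_{y=0}^{a-1}e(t+by)-\sum_{s\in S+t}\big(\theta(s+ab)-\theta(s)\big),\\
g(s+b)-g(s)&=\eta(s+ab)-\eta(s),\qquad\text{where }\eta(s)=nf(s)-1-\theta(s+b)+\theta(s).
\end{align*}
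If $t$ is good, then~\eqref{eq:theta} shows that the first expression is nonnegative, and that $g(t+ka+jb)=g(t+ka)$ for $1\le j\le m$. This gives the inequality for $g$. Since $\theta$ and $\eta$ are $O(1)$, both facts hold up to $O(1)$ for every $t$. In the same way, $\sum_{s\in S+t}h(s)\ge0$ and $h(t+ia)=h(t+ka)$ for $0\le i<k$, exactly if $t$ is good and up to $O(1)$ in general.
\end{proof}

For $i\in\Z$, put
\[
\psi(i)=\min_{z\equiv i\ (\mathrm{mod}\ n)}\ \max\Big(z,\,-\frac{kz}{m+1}\Big).
\]
The inner maximum is subadditive in $z$, so $\psi$ is subadditive. Moreover, $0\le\psi\le n$, and $\psi(r)=\min\big(r,\frac{k(n-r)}{m+1}\big)=r$ because $r\le k$. Hence
\begin{equation}\label{eq:sub}
\psi(-g(t))+\psi(h(t))\ge r\qquad\text{for all }t.
\end{equation}

Cut a long progression with difference $a$ into blocks, starting from its right end. Let $s$ be the largest unused element. If $g(s)\ge0$, take the block $\{s\}$; here $g(s)\ge\frac m{k+1}\psi(-g(s))$, since $\psi(-g(s))\le\frac k{m+1}g(s)$. If $g(s)<0$, take the block $\{s-ka,\dots,s\}$. When $s-ka$ is good, Proposition~\ref{prop:gh} shows that the sum of $g$ over this block is at least
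\[
-m\,g(s)\ge m\,\psi(-g(s))=\frac m{k+1}\sum_{i=0}^k\psi(-g(s-ia)).
\]
When $s-ka$ is not good, the resulting bound holds up to $O(1)$. Summing over the blocks and over the residues modulo $a$, we obtain
\[
a\varepsilon\ge\frac m{k+1}\,\E\psi(-g)-O(\varepsilon).
\]

Now cut progressions with difference $b$, starting from the left end, and let $s$ be the smallest unused element. If $h(s)\ge0$, take $\{s\}$ and use $h(s)\ge\psi(h(s))$. If $h(s)<0$, take $\{s,\dots,s+mb\}$ and use Proposition~\ref{prop:gh} with $t=s-ka$, together with $-k\,h(s)\ge(m+1)\psi(h(s))$. This gives
\[
b\varepsilon\ge\E\psi(h)-O(\varepsilon).
\]
Add the last two inequalities with weights $k+1$ and $m$. By~\eqref{eq:sub}, we get $N_1\varepsilon\ge mr-O(\varepsilon)$. Proposition~\ref{prop:constr} gives $\varepsilon\le mr/N_1$, so $\varepsilon\ge mr/N_1-O(N_1^{-2})$. Since $N_1\ge a+b$, this proves Theorem~\ref{thm:cov}(i).

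\subsection{The exact value for $m=1$}\label{sec:exact}

The case $r=0$ follows from $d_c(S)\ge1/n$. So let $m=1$, $n=k+2$, $1\le r\le a$ and $2r\le k+1$. Put
\[
\delta=\frac{a-d}{N_1}=\frac1n\Big(1+\frac r{N_1}\Big).
\]
It suffices to prove that $d_c(S)\ge\delta$. From $N_1\ge(k+1)r$ we get $\delta\le1/(k+1)$, and thus $2r\delta\le1$. Write $T_t=\{t,t+a,\dots,t+ka\}$ and $T_t^+=T_t\cup\{t+(k+1)a\}$.

\begin{Proposition}\label{prop:double}
For every $S$-covering set $A$ there is a set $Q\subset\Z$ with $\underline d(Q)\le2\,\underline d(A)$ such that, for all $t$,
\[
|Q\cap T_t^+|\ge2\qquad\text{and}\qquad |Q\cap(T_t\cup\{t-b\})|\ge2.
\]
\end{Proposition}
\begin{proof}
Put $P=A+ka$ and $V=\{t:P\cap T_t=\varnothing\}$. The covering property says that $t-b\in P$ for all $t\in V$. Let $Q=P\cup(P+a)\cup V$. If $t\in V\setminus(P+a)$, then also $t-a\in V$, and so $t-b\in P\cap(P+a)$. Thus a fixed translation sends $Q\setminus(P\cup(P+a))$ into $P\cap(P+a)$. This gives the density bound.

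If $P$ has a point $s\in T_t$, then $s,s+a\in Q\cap T_t^+$. Otherwise $t\in V$, and either $t+(k+1)a\in P$ or $t+a\in V$. This proves the first inequality, and it shows that $Q$ meets $T_t$.

For the second inequality we may therefore assume that $t-b\notin Q$. Then $t-b,\,t-a-b\notin P$, so $P$ meets both $T_t$ and $T_{t-a}$. If $P$ has a point $s$ in their intersection, then $s,s+a\in Q\cap T_t$. Otherwise $t-a,\,t+ka\in P$, and so $t,\,t+ka\in Q$.
\end{proof}

It remains to show that $\underline d(Q)\ge2\delta$. Note that $a\ne b$, as $r\ne0$.

\medskip\noindent\emph{Case $a>b$.} The interval $[t,t+N_1)$ is the disjoint union of the sets $T_s^+$ for $s\in[t,t+b)$ and the sets $T_s$ for $s\in[t+b,t+a)$. By Proposition~\ref{prop:double},
\[
|Q\cap[t,t+N_1)|+|Q\cap[t,t+a-b)|\ge2a.
\]
So either the first term is at least $2(a-d)=2\delta N_1$, or the second is at least $2d+1$. Since $n-2r\ge1$ and $2r(a-b)\le N_1$, we have
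\[
n(2d+1)=2(a-b)+n-2r\ge2(a-b)+\frac{2r(a-b)}{N_1}=2n\delta(a-b).
\]
Lemma~\ref{lem:avg} now gives $\underline d(Q)\ge2\delta$.

\medskip\noindent\emph{Case $a<b$.} Here we move through the residue classes modulo $a$ separately. A \emph{front} is a family of integers $x_y\equiv yb\pmod a$, indexed by $y\in\Z/a\Z$, such that the integers
\[
s_y=(x_{y-1}+b-x_y)/a
\]
are nonnegative, exactly $r$ of them are $0$ modulo $n$, and the others are $1$ modulo $n$. Always $\sum_ys_y=b$, so the diameter of a front is bounded in terms of $a$ and $b$. Since $b=(a-r)-nd$ and $d<0$, there is a front with any prescribed $x_0\in a\Z$.

Increasing $x_y$ to $x'_y$ is said to \emph{sweep} the integers $x_y,x_y+a,\dots,x'_y-a$. We claim that every front can be advanced to another one so that the swept set is nonempty, has at most $N_1$ elements, and has a proportion at least $2\delta$ in $Q$. Advancing repeatedly from near $-M$ to near $M$ then gives $\underline d(Q)\ge2\delta$, as in Lemma~\ref{lem:avg}. Congruences below are modulo $n$.

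Suppose first that $s_y\equiv0$ and $x_{y-1}\in Q$ for some $y$. If $r=a$, increase every member of the front by $a$. If $r<a$, take the least $i\ge1$ with $s_{y-i}\equiv1$, so that $i\le r$, and increase $x_{y-1},\dots,x_{y-i}$ by $a$. This raises $s_y$ by $1$, lowers $s_{y-i}$ by $1$ and fixes the other $s_j$. Either way we obtain a front. We have swept at most $r$ integers, including $x_{y-1}\in Q$, and $1/r\ge2\delta$.

If there is no such $y$, put $x'_y=x_{y-1}+N_1=x_y+(s_y+k+1)a$ for all $y$. This shifts the numbers $s_y$ cyclically, so it gives a front, and it sweeps $N_1$ integers. If $s_y\equiv1$, the progression swept by $x_y$ splits into sets of the form $T_t^+$. If $s_y\equiv0$, it splits into such sets followed by $T_{x_{y-1}+b}$, and here $x_{y-1}\notin Q$. In total there are $(N_1+r)/n=a-d=\delta N_1$ pieces. Each contains at least two elements of $Q$ by Proposition~\ref{prop:double}. This proves the claim, and with it Theorem~\ref{thm:cov}(ii).

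\section{Proof of Theorem~\ref{thm:gap}}

Let $S$ be as in Theorem~\ref{thm:gap}. The idea is to count with translates of the semigroup $\Lambda=\{ax+by:x,y\ge0\}$ in place of half-lines. For $A\subset\Z$, put
\[
\Phi(t)=\sum_{s\in A}\big(\mathbf 1_\Lambda(s)-\mathbf 1_\Lambda(s-t)\big).
\]
Since $\Lambda$ differs from $[0,\infty)$ by a finite set, the sum is finite and $\Phi$ is a counting function for $A$. For a finite $X\subset\Z^2$, let $c_t(X)$ be the number of $(x,y)\in X$ with $t+ax+by\in A$. It does not change when $X$ is translated by $(-b,a)$.

\begin{Lemma}\label{lem:id}
Let $w,h\ge0$ be integers, let $N=aw+bh-ab$, and let $\sigma\in\{-1,0,1\}$ be the sign of $(w-b)(h-a)$. Put
\[
E(w,h)=\big[\min(b,w),\max(b,w)\big)\times\big[\min(0,h-a),\max(0,h-a)\big).
\]
Then for every $A$ and $t$,
\[
\Phi(t+N)-\Phi(t)=c_t\big([0,w)\times[0,h)\big)-\sigma\,c_t\big(E(w,h)\big).
\]
\end{Lemma}
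\begin{proof}
Each element of $\Lambda$ is uniquely of the form $ax+by$ with $0\le x<b$ and $y\ge0$. So $\sum_{s\in\Lambda}z^s=\frac{1-z^{ab}}{(1-z^a)(1-z^b)}$. Dividing the identity
\[
(1-z^{ab})(1-z^N)=(1-z^{aw})(1-z^{bh})-(z^{ab}-z^{aw})(1-z^{b(h-a)})
\]
by $(1-z^a)(1-z^b)$, we get
\[
(1-z^N)\sum_{s\in\Lambda}z^s=\sum_{(x,y)\in[0,w)\times[0,h)}z^{ax+by}-\sigma\sum_{(x,y)\in E(w,h)}z^{ax+by}.
\]
Now add up the coefficients of $z^s$ over $s\in A-t$.
\end{proof}

We call a translate of $K_0=[0,p)\times[0,q)$ a \emph{cell}. The map $(x,y)\mapsto ax+by$ sends cells onto translates of $S$. Lemma~\ref{lem:id} first supplies the constructions.

\begin{Proposition}\label{prop:gapconstr}
Let $i,j\in\N$ and $N=ipa+jqb-ab>0$. Let $\sigma$ be the sign of $(ip-b)(jq-a)$, and put $F=\{pax+qby:0\le x<i,\ 0\le y<j\}+N\Z$. If $\sigma\le0$, then $F$ is $S$-packing and has density $ij/N$. If $\sigma\ge0$, then $F$ is $S$-covering and has density at most $ij/N$.
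\end{Proposition}
\begin{proof}
Apply Lemma~\ref{lem:id} with $t=0$, $w=ip$ and $h=jq$, taking $A$ to be a residue class modulo $N$. The left-hand side telescopes to $1$. So on the box $[0,ip)\times[0,jq)$ the form $ax+by$ takes each residue modulo $N$ at most once if $\sigma\le0$, and at least once if $\sigma\ge0$. It remains to cut the box into $ij$ cells.
\end{proof}

If $p\mid b$ or $q\mid a$, we can choose $i,j$ with $\sigma=0$, and so $S$ tiles $\Z$. If $p>b$ and $q>a$, then $S$ meets all residues modulo $N(1,1)$. Since $(x,y)$ and $(x-b,y+a)$ have the same image, $|S|\le pq-(p-b)(q-a)=N(1,1)$, and again $S$ tiles $\Z$.

From now on we exclude these cases. Then $up<b<(u+1)p$ and $vq<a<(v+1)q$. Also $p<b$ or $q<a$, so $ax+by$ is injective on each cell. The sign $\sigma$ is $+1$ for $(i,j)=(u,v)$ and $(u+1,v+1)$, and it is $-1$ for $(u,v+1)$ and $(u+1,v)$. The identity $N(i,j)=ijpq-(ip-b)(jq-a)$ shows that all denominators in Theorem~\ref{thm:gap} are positive. So Proposition~\ref{prop:gapconstr} gives the required lower bound on $d_p(S)$ and upper bound on $d_c(S)$.

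For the opposite bounds, write $E_{i,j}=E(ip,jq)$. The key observation is that the four rectangles $E_{i,j}$ with $i\in\{u,u+1\}$ and $j\in\{v,v+1\}$ partition a single cell, namely
\[
K=K_0+(up,\ vq-a).
\]

\medskip\noindent\emph{Packings.} If $A$ is $S$-packing, then $c_t\le1$ on every cell. Hence $c_t(E_{i,j})=0$ for $(i,j)=(u,v+1)$ or for $(i,j)=(u+1,v)$. For this pair, Lemma~\ref{lem:id} gives $\Phi(t+N(i,j))-\Phi(t)\le ij$. By Lemma~\ref{lem:avg}, the formula for $d_p(S)$ follows.

\medskip\noindent\emph{Coverings, $uv>0$.} If $A$ is $S$-blocking, then $c_t\ge1$ on every cell. The function $e(t)=c_t(K_0)-1$ is nonnegative and bounded, so $\Psi=\Phi+e$ is a counting function for $A$. Let $(i,j)$ be $(u,v)$ or $(u+1,v+1)$. The box $[0,ip)\times[0,jq)$ consists of $ij$ cells, one of which is $K_0$, so its $c_t$-value is at least $ij+e(t)$. By Lemma~\ref{lem:id},
\[
\Psi(t+N(i,j))-\Psi(t)\ge ij+e(t+N(i,j))-c_t(E_{i,j}).
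\]
If $c_t(E_{u+1,v+1})=0$, the right-hand side is at least $ij$ for $(i,j)=(u+1,v+1)$. Otherwise, since $a\cdot up+b(vq-a)=N(u,v)$, we have
\[
e(t+N(u,v))=c_t(K)-1\ge c_t(E_{u,v}),
\]
and the right-hand side is at least $ij$ for $(i,j)=(u,v)$. Lemma~\ref{lem:avg} gives the formula for $d_c(S)$.

\medskip\noindent\emph{Coverings, $uv=0$.} By symmetry we may assume that $v=0$, that is, $a<q$. Let $A$ be $S$-blocking. By Lemma~\ref{lem:avg}, it suffices to find for every $t$ some $N$ with $0<N\le N(u+1,1)$ and $\Phi(t+N)-\Phi(t)\ge u+1$. If $c_t(E_{u+1,1})=0$, then $N=N(u+1,1)$ works by Lemma~\ref{lem:id}.

Otherwise, translating $E_{u+1,1}$ by $(-b,a)$, we find $x_0\in[0,(u+1)p-b)$ and $y_0\in[a,q)$ with $t+ax_0+by_0\in A$. Apply Lemma~\ref{lem:id} with $w=b+x_0$ and $h=q$. Then $0<N=ax_0+bq<N(u+1,1)$, and
\[
\Phi(t+N)-\Phi(t)=c_t\big([0,b+x_0)\times[0,q)\big)-c_t\big([0,x_0)\times[a,q)\big)
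\ge c_t\big([x_0,x_0+b)\times[0,q)\big).
\]
As $b\ge up+1$, the last rectangle contains the point $(x_0,y_0)$ and $u$ disjoint cells to the right of it. So its $c_t$-value is at least $u+1$. This completes the proof of Theorem~\ref{thm:gap}.

\end{document}
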